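# A short proof of Gaussian asymptotics for the heat equation in exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domínguez-de-Tena and Rodríguez-Bernal proved that an integrable solution of the heat equation outside an obstacle behaves for large times, in every $L^p$ norm, like the asymptotic mass times a harmonic profile times the Gaussian. We give a proof of about one page. Green's formula gives convergence in $L^1$, and one application of the semigroup upgrades it to $L^\infty$. The argument needs no estimates on the profile and is the same for all boundary conditions and all dimensions $N\ge2$. It also covers the planar Neumann problem, which the original theorem excludes.

## 1. The theorem

Let $N\ge 2$, and let $\Omega\subset\mathbb R^N$ be a connected open set with compact complement and $C^{2,\alpha}$ boundary. Let $n$ be the outer unit normal of $\Omega$. On each component of $\partial\Omega$ impose one of the conditions
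$$u=0,\qquad\text{or}\qquad \partial_nu+bu=0\quad\text{with }0\le b\in C^{1,\alpha}.$$
These are the Dirichlet, Robin and Neumann conditions of [1], where $b$ is written as $\cot(\pi\theta/2)$.

Let $u(t)=S(t)u_0$ be the solution of $u_t=\Delta u$ in $\Omega$ with these boundary conditions and initial datum $u_0$. As in [1], the *asymptotic profile*, the *asymptotic mass* and the Gaussian are
$$\Phi=\lim_{t\to\infty}S(t)1,\qquad m=\int_\Omega \Phi\,u_0,\qquad G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}.$$
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

**Theorem.** *For every $u_0\in L^1(\Omega)$ and every $1\le p\le\infty$,*
$$\lim_{t\to\infty}t^{\frac N2\left(1-\frac1p\right)}\,\|u(t)-m\,\Phi\,G_t\|_{p}=0 .$$

## 2. Previous work and what is new

Apart from the Neumann problem with $N=2$, this is the main theorem of Domínguez-de-Tena and Rodríguez-Bernal [1, Theorem 1.1]. To my knowledge, theirs is the only earlier proof in this generality. It has four parts.

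- **Convergence in $L^1$.** The heat kernel is compared with the Dirichlet and free kernels, using $\Phi\to1$ at infinity. The solution is then truncated and restarted at a large time.
- **Uniform convergence for $|x|^2\ge\delta t$.** This uses bounds on time derivatives of the kernel, Schauder estimates, rescaling and compactness, a removable singularity theorem, and uniqueness for measure data.
- **Uniform convergence for $|x|^2\le\delta t$.** Barriers are built from Hopf's lemma and the decay of $\nabla\Phi$. They are matched to the outer region by a comparison principle in moving domains.
- **The case $N=2$.** This is deduced separately from the result of [2] that $\Phi\equiv0$ unless the condition is Neumann.

For $N\ge3$, the sequel [3] shows that $S(t)f-\Phi\,(G_t*f)\to0$ in $L^\infty$, with a rate, uniformly over $\|f\|_\infty\le1$. By duality this offers another route in those dimensions. That paper builds on estimates from [1] and on a comparison theory for very weak sub- and supersolutions.

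For the Dirichlet condition, Herraiz [4] studied data with power decay (see the discussion of his constant in [1]). Collet, Martínez and San Martín [5] and Uchiyama [6] found asymptotics of the kernel. Cañizo, Gárriz and Quirós [7] obtained rates by entropy methods, assuming finite moments and a family of logarithmic Sobolev inequalities.

**What is new** is the proof, which replaces the four parts above by the two identities (4) and (6) below. It rests on two observations.

1. The boundary flux of a nonnegative solution has a sign, so it is a finite measure in space-time. Up to a negligible double layer, the solution is therefore a superposition of Gaussians with total weight $m$.
2. Over a time $\varepsilon t$, heat travels a distance of order $\sqrt{\varepsilon t}$. On that scale $G_t$ is almost constant, while $\Phi$ is exactly invariant. So there is no need to distinguish a near region from a far region.

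The planar Neumann case comes at no extra cost. The overall plan, dominated convergence in $L^1$ followed by smoothing, is the classical one in $\mathbb R^N$; see [8].

## 3. Standard facts

We use three standard properties of $S(t)$. The proof in [1] starts from the same background.

**(A) The semigroup is symmetric and sub-Markovian** [9, Chapter 4]. We have $S(t)f(x)=\int_\Omega k_t(x,y)f(y)\,dy$, with a continuous kernel $k_t(x,y)=k_t(y,x)\ge0$, and $S(t)1\le1$. In particular, $S(t)$ is a contraction on $L^1$ and on $L^\infty$.

**(B) Smooth data give classical solutions** [10, Chapter IV]. If $u_0\in C_c^\infty(\Omega)$, then $u\in C^{2,1}(\overline\Omega\times[0,\infty))$ and the boundary conditions hold pointwise.

**(C) Nash's bounds.** For $t\ge1$ and $x,y\in\Omega$,
$$k_t(x,y)\le Ct^{-N/2},\qquad \int_\Omega k_t(x,z)\,|x-z|\,dz\le C\sqrt t .$$

Both bounds follow at once from $k_t(x,y)\le Ct^{-N/2}e^{-c|x-y|^2/t}$. This holds for the Neumann kernel [11, Theorem 3.10], which dominates the others. The Gaussian bound is more than we need: the appendix derives (C) directly from Nash's inequality.

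**The profile.** By (A), $S(t+s)1=S(t)S(s)1\le S(t)1$. So the limit $\Phi$ exists, and dominated convergence gives
$$0\le\Phi\le1,\qquad S(t)\Phi=\Phi. \tag{1}$$
By symmetry of the kernel, as in [2],
$$\int_\Omega\Phi\,u(t)=\int_\Omega u_0\,S(t)\Phi=m,\qquad \int_\Omega u(t)=\int_\Omega u_0\,S(t)1\longrightarrow m. \tag{2}$$
We use nothing else about $\Phi$.

**Green's formula.** Let $u_0\in C_c^\infty(\Omega)$. Let $\varphi\in C^{2,1}(\overline\Omega\times[0,t])$, with $\varphi$, $\nabla\varphi$ and $\varphi_s+\Delta\varphi$ bounded. Then
$$\int_\Omega u(t)\varphi(t)=\int_\Omega u_0\,\varphi(0)+\int_0^t\!\!\int_{\partial\Omega}(\varphi\,\partial_nu-u\,\partial_n\varphi)+\int_0^t\!\!\int_\Omega u\,(\varphi_s+\Delta\varphi). \tag{3}$$
For $\varphi$ of bounded support this is integration by parts, justified by (B). In general, multiply $\varphi$ by a cutoff $\eta(y/R)$ and let $R\to\infty$. The extra terms are $O(1/R)$, because $\|u(s)\|_1\le\|u_0\|_1$.

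## 4. Proof of the theorem

Put $w(t)=u(t)-m\Phi G_t$.

### Step 1. The case $p=1$

The map $u_0\mapsto w(t)$ is linear and $\|w(t)\|_1\le2\|u_0\|_1$. By density, we may therefore assume in this step that $0\le u_0\in C_c^\infty(\Omega)$, and let constants depend on $u_0$. By (A) and (C),
$$0\le u(y,s)\le C(1+s)^{-N/2}\qquad (y\in\overline\Omega,\ s\ge0).$$

Since $u\ge0$, either boundary condition forces $\partial_nu\le0$. Thus (3) with $\varphi=1$, together with (2), gives
$$\int_0^\infty\!\!\int_{\partial\Omega}|\partial_nu|=\int_\Omega u_0-m .$$
Consequently
$$d\mu(y,s)=u_0(y)\,dy\,\delta_0(ds)+\partial_nu(y,s)\,d\sigma(y)\,ds$$
is a finite signed measure on $\overline\Omega\times[0,\infty)$, and $\int d\mu=m$. Here $\sigma$ is surface measure on $\partial\Omega$.

Now take $\varphi(s)=G_{t-s}*f$ in (3), with arbitrary $f\in C_c^\infty(\Omega)$. This yields the classical representation by heat potentials: for almost every $x\in\Omega$,
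$$u(x,t)=\int G_{t-s}(x-y)\,d\mu(y,s)+\int_0^t\!\!\int_{\partial\Omega}u(y,s)\;n(y)\cdot(\nabla G_{t-s})(x-y)\,d\sigma(y)\,ds, \tag{4}$$
where we set $G_r=0$ for $r\le0$. Subtract $mG_t(x)=\int G_t(x)\,d\mu$ and integrate in $x$. Since $\|\nabla G_r\|_{L^1(\mathbb R^N)}=Cr^{-1/2}$, we get
$$\|u(t)-mG_t\|_1\le\int\|G_{t-s}(\cdot-y)-G_t\|_{L^1(\mathbb R^N)}\,d|\mu|(y,s)+C\int_0^t\frac{ds}{(t-s)^{1/2}(1+s)^{N/2}}. \tag{5}$$

The first integrand is at most $2$. For fixed $(y,s)$ and $t>s$, scaling shows that it equals
$$\|G_{1-s/t}(\cdot-y/\sqrt t\,)-G_1\|_{L^1(\mathbb R^N)},$$
which tends to $0$ as $t\to\infty$. So the first term in (5) tends to $0$ by dominated convergence. The second term is $O(t^{-1/2}\log t)$, as one sees by splitting at $s=t/2$ and using $N\ge2$.

Finally, write $w=(1-\Phi)u+\Phi\,(u-mG_t)$. By (1) and (2),
$$\|w(t)\|_1\le\Big(\int_\Omega u(t)-m\Big)+\|u(t)-mG_t\|_1\longrightarrow0 .$$

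### Step 2. The case $p=\infty$

Let $u_0\in L^1(\Omega)$, $0<\varepsilon\le\frac12$ and $\tau=\varepsilon t\ge1$. Since $u(t)=S(\tau)u(t-\tau)$ and $\Phi=S(\tau)\Phi$,
$$w(x,t)=\int_\Omega k_\tau(x,y)\,w(y,t-\tau)\,dy+m\int_\Omega k_\tau(x,y)\,\Phi(y)\,\big[G_{t-\tau}(y)-G_t(x)\big]\,dy. \tag{6}$$
The bounds $|\partial_rG_r|\le Cr^{-N/2-1}$ and $|\nabla G_r|\le Cr^{-(N+1)/2}$ give
$$|G_{t-\tau}(y)-G_t(x)|\le Ct^{-N/2}\Big(\varepsilon+\frac{|x-y|}{\sqrt t}\Big).$$
Apply the first bound in (C) to the first integral in (6). Apply the second bound, together with $\Phi\le1$ and $S(\tau)1\le1$, to the second integral. We obtain
$$t^{N/2}\|w(t)\|_\infty\le C\varepsilon^{-N/2}\,\|w((1-\varepsilon)t)\|_1+C|m|\sqrt\varepsilon ,$$
with $C$ independent of $t$ and $\varepsilon$. Let $t\to\infty$, using Step 1, and then let $\varepsilon\to0$. This proves $t^{N/2}\|w(t)\|_\infty\to0$.

### Step 3. The case $1<p<\infty$

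By Hölder's inequality,
$$t^{\frac N2(1-\frac1p)}\|w(t)\|_p\le\|w(t)\|_1^{1/p}\,\big(t^{N/2}\|w(t)\|_\infty\big)^{1-1/p}\longrightarrow0 .\qquad\blacksquare$$

## Appendix. A direct proof of (C)

A reader who accepts the Gaussian upper bound, as [1] does, can skip this appendix. It shows that the theorem needs no heat kernel theory beyond Nash's inequality in $\mathbb R^N$ [12]:
$$\|v\|_{L^2}^{2+4/N}\le C\,\|\nabla v\|_{L^2}^2\,\|v\|_{L^1}^{4/N}\qquad(v\in H^1\cap L^1).$$

**The first bound.** This is Nash's argument. Let $B$ be an open ball containing $\mathbb R^N\setminus\Omega$. Then $D=\Omega\cap B$ is a bounded connected $C^2$ domain. Let $E$ be the usual extension operator from $D$ by reflection, which is bounded in $L^1$ and in $H^1$.

Given $v\in H^1(\Omega)\cap L^1(\Omega)$ with mean $\bar v$ over $D$, extend it into the obstacle by $\bar v+E(v-\bar v)$. By Poincaré's inequality in $D$, this increases $\|\nabla v\|_{L^2}$ by at most a constant factor. The same holds for $\|v\|_{L^1}$. So Nash's inequality holds in $\Omega$.

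Let $u_0\in L^1\cap L^2$ with $\|u_0\|_1=1$. Since $b\ge0$, the function $Y(t)=\|u(t)\|_2^2$ satisfies
$$Y'\le-2\|\nabla u\|_2^2\le-cY^{1+2/N}.$$
Hence $\|S(t)\|_{L^1\to L^2}\le Ct^{-N/4}$. By symmetry the same bound holds from $L^2$ to $L^\infty$. Composing the two gives $k_t\le Ct^{-N/2}$.

**The second bound.** Let $0\le u_0\in C_c^\infty(\Omega)$ with $\int_\Omega u_0=1$. The constants below do not depend on $u_0$ or $x$. For time-independent $\varphi\ge0$, formula (3) and $\partial_nu\le0$ give
$$\int_\Omega u(t)\,\varphi+\int_0^t\!\!\int_{\partial\Omega}u\,\partial_n\varphi\le\int_\Omega u_0\,\varphi+t\,\sup_\Omega\,(\Delta\varphi)_+ . \tag{7}$$

First take $t=1$ and a compactly supported $0\le\varphi\in C^2(\overline\Omega)$ that equals $1-\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$. Then $\partial_n\varphi=1$, so $\int_0^1\!\int_{\partial\Omega}u\le C$. Using the first bound for later times, we get
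$$\int_0^t\!\!\int_{\partial\Omega}u\le C(1+\log t)\le C\sqrt t\qquad(t\ge1).$$

Next fix $x\in\Omega$ and $t\ge1$. For $\lambda>0$ put
$$\rho(y)=(t+|x-y|^2)^{1/2},\qquad \varphi=\frac{1-e^{-\lambda\rho}}{\lambda}.$$
Then $|\nabla\varphi|\le1$, $\Delta\varphi\le N/\sqrt t$, and $\varphi\uparrow\rho$ as $\lambda\downarrow0$. So (7) yields
$$\int_\Omega u(t)\,\rho\le\int_\Omega u_0\,\rho+C\sqrt t .$$
Let $u_0$ concentrate at $x$. Since $\rho(x)=\sqrt t$ and $\rho(y)\ge|x-y|$, Fatou's lemma gives $\int_\Omega k_t(x,y)\,|x-y|\,dy\le C\sqrt t$. $\blacksquare$
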